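\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{example}[defi]{Example}

\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\stmod}{\underline{\operatorname{mod}}\,}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tH}{\widehat{H}}

\begin{document}

\title{Blocks of profinite groups whose defect group is a free product of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
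\maketitle

\begin{abstract}
We prove that a block of a profinite group with finitely generated defect group $D$ has finitely many indecomposable torsionless modules if, and only if, $D$ is a free pro-$p$ product of cyclic groups. We describe all such blocks by quiver and relations, and we give a combinatorial invariant, generalizing the Brauer tree, that classifies them up to Morita equivalence.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$. Two theorems give cyclic defect groups their special place in the modular representation theory of finite groups. The first, going back to Higman \cite{Hig}, says that a block has finitely many indecomposable modules precisely when its defect group is cyclic. The second, due to Brauer, Dade, Janusz and Kupisch, says that such a block is determined up to Morita equivalence by a finite combinatorial object, its Brauer tree, from which a presentation of the algebra can be read off. An account of this theory is given in \cite[Chapter 11]{Lin}.

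Defect groups of blocks of profinite groups were introduced by Franquiz Flores and MacQuarrie \cite{FM1}. They showed in \cite{FM2} that a block with defect group $\ZZ_p$ is Morita equivalent to the completed path algebra of an oriented cycle. Blocks with infinite dihedral defect group were then classified in \cite{EFM}, and blocks with defect group $\ZZ_p^n$ in \cite{EM}. These defect groups are all virtually abelian. In this article we prove profinite versions of both of the theorems above, and find that they concern a much larger class of defect groups, most of which contain non-abelian free subgroups.

Even $k\db{\ZZ_p}$ has infinitely many indecomposable modules, so one must decide which modules to count. We count the \emph{torsionless} modules, meaning the finitely generated submodules of finitely generated projective modules. For a finite group these are all the finitely generated modules. In Theorem \ref{teo:higman} we show that a block $B$ with finitely generated defect group $D$ has finitely many indecomposable torsionless modules if, and only if, $D$ is a free pro-$p$ product of cyclic groups, each factor being finite or $\ZZ_p$. To such a block we attach a \emph{Brauer quiver}, which is a finite quiver whose vertices are labeled by modules for finitely many Brauer star algebras. From it we obtain an explicit presentation of the basic algebra of $B$ (Theorem \ref{teo:structure}). Two such blocks are Morita equivalent if, and only if, their Brauer quivers are equivalent (Theorem \ref{teo:morita}), and the same holds over the Witt vectors (Theorem \ref{teo:witt}). Blocks with finite cyclic, infinite cyclic and infinite dihedral defect group are thus instances of one construction. We do not determine which Brauer quivers arise from blocks, a question that includes the corresponding one for Brauer trees.

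The finite quotients of these blocks are usually wild, so we cannot argue by taking limits. Instead we show that the cohomology of $B$ in degrees at least $2$ comes from finitely many Brauer star blocks of finite subgroups. This step is modeled on Brown's formula for Farrell cohomology in rank one \cite[Chapter X]{Bro} and on the stable categories of Mazza and Symonds \cite{MS}. We then rebuild $B$ from the restrictions of its simple modules. For finite cyclic blocks, the idea of describing a block by the Green correspondents of its simple modules is found in Gabriel and Riedtmann \cite{GR}. Our way of doing so uses the point of view of Laudal's noncommutative deformation theory \cite{Lau}, Arnold's normal form for families of matrices \cite{Arn} and a criterion of Stallings \cite{Sta}. Commutative deformation rings of modules for Nakayama algebras were described by similar matrix equations in \cite{BW}.

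\section{Preliminaries}

Algebras and modules are pseudocompact \cite{Bru}, and modules are left modules unless we say otherwise. Homomorphisms are continuous, tensor products are completed, and subgroups, submodules and ideals are closed. Morita equivalences are linear over the coefficient ring. We write $\Omega V$ for the kernel of a projective cover of $V$.

\subsection{Pointed algebras}

Let $\cS$ be a finite set. An algebra $R$ with radical $J$ is \emph{pointed} over $\cS$ if it is given with orthogonal idempotents $\varepsilon_S$ ($S\in\cS$) such that $R/J=\prod_S k\varepsilon_S$, and $J/J^2$ has finite dimension. Its simple modules are denoted by $k_S$. Homomorphisms of pointed algebras preserve each $\varepsilon_S$. Finitely generated $R$-modules have pseudocompact endomorphism algebras, so the Krull--Schmidt Theorem holds for them.

The pointed algebras are the quotients $k\db{Q}/I$, where $Q$ is a finite quiver with vertex set $\cS$ and $I$ lies in the radical. Our convention is that an arrow $S\to T$ lies in $\varepsilon_Tk\db{Q}\varepsilon_S$. The space $\Ext^1_R(k_S,k_T)$ is dual to $\varepsilon_T(J/J^2)\varepsilon_S$. The \emph{free product} of $k\db{Q}/I$ and $k\db{Q'}/I'$ is their coproduct as pointed algebras, and is denoted by $\ast$. It is presented by the quiver on $\cS$ having the arrows of both $Q$ and $Q'$, subject to the relations $I$ and $I'$.

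The following is the version for algebras of the criterion in \cite{Sta}.

\begin{lem}\label{lem:stallings}
Let $\varphi:C\to R$ be a homomorphism of pointed algebras. Suppose that for all $S,T$ the map $\Ext^j_R(k_S,k_T)\to\Ext^j_C(k_S,k_T)$ is bijective for $j=1$ and injective for $j=2$. Then $\varphi$ is an isomorphism.
\end{lem}

\begin{proof}
The map $\varphi$ is onto, because it is onto modulo the square of the radical. Let $I$ be its kernel. Change of rings gives an exact sequence
\[
\Ext^1_R(k_S,k_T)\to\Ext^1_C(k_S,k_T)\to\Hom_C(I\otimes_Ck_S,k_T)\to\Ext^2_R(k_S,k_T)\to\Ext^2_C(k_S,k_T).
\]
The middle term therefore vanishes for all $S,T$, and $I=0$ by Nakayama's Lemma.
\end{proof}

\subsection{Brauer star algebras}\label{sec:stars}

Let $n>1$ be a power of $p$ and let $e$ divide $p-1$. Denote by $A(e,n)$ the algebra generated by orthogonal idempotents $\eta_i$ ($i\in\ZZ/e$) with sum $1$ and an element $t$, subject to
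\[
t\eta_i=\eta_{i+1}t,\qquad t^n=0.
\]
It is a symmetric Nakayama algebra. Its modules are the $\ZZ/e$-graded spaces with an operator $t$ of degree $1$ such that $t^n=0$. The indecomposable ones are
\[
U(i,\ell)=A(e,n)\eta_i/t^\ell A(e,n)\eta_i\qquad(1\leq\ell\leq n),
\]
and $\Omega U(i,\ell)=U(i+\ell,n-\ell)$ for $\ell<n$. Every module is a direct product of indecomposables, by the dual of the structure theorem for modules over serial rings \cite{EG}.

Let $L$ be a finite group with a normal subgroup $Z$ of order $p$. A block of $L$ with cyclic defect group $P$ is Morita equivalent to $A(e,|P|)$ for some $e$ \cite[\S11.2]{Lin}. A module in this block is projective if, and only if, it is projective over $Z$. Indeed, it is relatively $P$-projective, and the only indecomposable $kP$-module that is free over $Z$ is $kP$.

\subsection{Finite subgroups and free products}

Let $Z=\langle z\rangle$ have order $p$. For a $kZ$-module $M$, the Tate cohomology $\tH^*(Z,M)$ is the cohomology of the periodic complex with terms $M$ and differentials $z-1$ and $(z-1)^{p-1}$. It vanishes precisely when $M$ is projective.

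\begin{lem}\label{lem:free}
Let a finite group $F$ act on a profinite space $Y$, freely outside a closed invariant subset $Y_0$. Then $k\db{Y}$ is the direct sum of $k\db{Y_0}$ and a projective $kF$-module.
\end{lem}

\begin{proof}
The quotient $k\db{Y}/k\db{Y_0}$ is the inverse limit of the modules $k\db{Y\setminus Y'}$, where $Y'$ runs through the invariant clopen neighborhoods of $Y_0$. These modules are free, so the limit is projective \cite[Corollary 3.3]{Bru}.
\end{proof}

\begin{lem}\label{lem:split}
Let $G$ be a profinite group and $M$ a $k\db{G}$-module that is projective over an open subgroup $N$. Then $\Ext^1_{k\db{G}}(M,P)=0$ for every projective module $P$.
\end{lem}

\begin{proof}
The module $P$ is a summand of $P{\downarrow_N}{\uparrow^G}$. Induction from $N$ agrees with coinduction, so the claim follows from Shapiro's Lemma.
\end{proof}

By a \emph{free product of cyclic groups} we mean a free pro-$p$ product $D=C_1\amalg\dots\amalg C_r$ of finitely many groups, each a finite cyclic $p$-group or $\ZZ_p$. Every finite subgroup of $D$ is conjugate into some $C_j$, and the normalizer of a non-trivial subgroup of $C_j$ is $C_j$ \cite{HR}. By the Kurosh Subgroup Theorem \cite[\S9.1]{RZ}, $D$ has an open free pro-$p$ subgroup, and its open subgroups are again free products of cyclic groups. Recall that a pro-$p$ group $N$ is free if, and only if, its augmentation ideal $I_N$ is projective. In that case every submodule of a projective $k\db{N}$-module is projective.

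The Mayer--Vietoris sequence \cite[Chapter IV, \S1]{NSW}, applied to the dual of a $k\db{D}$-module $M$, gives
\begin{equation}\label{eq:MV}
\Ext^2_{k\db{D}}(M,k)\cong\bigoplus_{C_j\text{ finite}}\Ext^2_{kC_j}(M,k).
\end{equation}

\begin{lem}\label{lem:detect}
Let $D$ be a free product of cyclic groups. If a $k\db{D}$-module $M$ is projective over an open subgroup and over every subgroup of order $p$, then it is projective.
\end{lem}

\begin{proof}
The module is projective over each finite $C_j$. By \eqref{eq:MV} it has a projective resolution of length at most $1$, and this splits by Lemma \ref{lem:split}.
\end{proof}

\subsection{Blocks and defect groups}

We refer to \cite{FM1} for blocks and their defect groups. By \cite[Theorem 3.2]{EM}, a block with finitely generated defect group $D$ is isomorphic to a block of a virtually pro-$p$ group whose defect group is isomorphic to $D$. So we lose nothing by adopting the following notation for the rest of the article:
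\begin{quote}
$G$ is a virtually pro-$p$ group, and $B=k\db{G}b$ is a block with finitely generated defect group $D$.
\end{quote}
Then $D$ is open in $G$ \cite[Proposition 5.8]{FM1} and $b\in\Tr_D^G(k\db{G}^D)$, so every $B$-module is relatively $D$-projective. The set $\cS$ of isomorphism classes of simple $B$-modules is finite, and the basic algebra of $B$ is pointed over $\cS$ \cite[Theorem 1.1]{EM}.

\begin{lem}\label{lem:support}
\begin{enumerate}
\item The idempotent $b$ is a finite linear combination of $p'$-elements of $G$.
\item A pro-$p$ subgroup $P$ of $G$ centralizes an element of the support of $b$ if, and only if, $P$ is conjugate to a subgroup of $D$.
\item The bimodule $k\db{D}$ is a direct summand of the $k\db{D}$-$k\db{D}$-bimodule $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O$ be an open normal subgroup of $G$ contained in $D$, and let $W$ be the set of $p'$-elements of $C_G(O)$. The center of $O$ is an open central pro-$p$ subgroup of $C_G(O)$, and each of its cosets contains at most one $p'$-element. So $W$ is a finite normal subset of $G$.

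Consider open normal subgroups $N$ of $G$ that lie in the Frattini subgroup of $O$ and are so small that $W$ injects into $G/N$. The image $b_N$ of $b$ is a central idempotent of $k[G/N]$, so it is supported on $p'$-elements centralizing the normal $p$-subgroup $O/N$. Such an element lifts to a $p'$-element of $G$. The lift acts trivially on the Frattini quotient of $O$, and hence lies in $W$. Letting $N$ vary we obtain $b\in kW$, which is Part 1.

An element of $W$ is centralized by $P$ if, and only if, its image is centralized by $PN/N$. So the first condition in Part 2 says that $\Br_{PN/N}(b_N)\neq0$. Since $b_N$ is a trace from $D/N$, this forces $P$ to be conjugate into $D$. Conversely, by \cite[Corollary 5.10]{FM1} we can choose $N$ so that a block summand of $b_N$ has defect group $D/N$, and then $\Br_{D/N}(b_N)\neq0$.

For Part 3, take $g\in C_G(D)$ in the support of $b$. Compose the bimodule map $k\db{D}\to B$, $x\mapsto xg^{-1}b$, with the projection $\pi:k\db{G}\to k\db{D}$ along the other cosets of $D$. The result is multiplication by $\pi(g^{-1}b)$. As $g$ is the only $p'$-element of $gD$, this is a non-zero scalar.
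\end{proof}

\section{Blocks with finitely many torsionless modules}

\begin{defi}
A module is \emph{torsionless} if it is finitely generated and embeds in a finitely generated projective module. Following \cite{Rin}, we call an algebra \emph{torsionless-finite} if it has finitely many isomorphism classes of indecomposable torsionless modules. We denote by $\underline{\mathcal T}(B)$ the category of torsionless $B$-modules, modulo the maps that factor through a projective module.
\end{defi}

These notions are invariant under Morita equivalence.

\begin{prop}\label{prop:necessary}
If $B$ is torsionless-finite, then $D$ is a free product of cyclic groups.
\end{prop}

\begin{proof}
If $X$ is a torsionless $k\db{D}$-module, then $B\otimes_{k\db{D}}X$ is a torsionless $B$-module, and $X$ is a summand of its restriction by Lemma \ref{lem:support}. Restriction to $D$ preserves finite generation, so $k\db{D}$ is torsionless-finite.

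We first show that $D$ is virtually free. If a module $M$ is not projective, then its module of coinvariants $M_N$ is not projective over $k[D/N]$ for every small enough open normal subgroup $N$ \cite[Corollary 3.3]{Bru}. Choose one $N$ that serves for all the non-projective indecomposable torsionless modules. The left ideal $k\db{D}I_N\cong I_N{\uparrow^D}$ is torsionless, and its $N$-coinvariants are free over $k[D/N]$. So all its indecomposable summands are projective. Hence $I_N$ is projective and $N$ is free.

Next let $Z=\langle z\rangle\leq D$ have order $p$, and suppose that $C=C_D(Z)=N_D(Z)$ is infinite. Take $1\neq s\in C\cap N$, and for $j\geq0$ put
\[
H_j=Z\times\overline{\langle s^{p^j}\rangle},\qquad X_j=k\db{D}(z-1)+k\db{D}(s^{p^j}-1).
\]
The torsionless module $X_j$ is the kernel of $k\db{D}\to k\db{D/H_j}$. Since $Z$ is the only subgroup of order $p$ in $H_j$, its fixed points on $D/H_j$ are $C/H_j$. By Lemma \ref{lem:free} we have isomorphisms of $k\db{C}$-modules
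\[
\tH^1(Z,X_j)\cong\tH^0(Z,k\db{D/H_j})\cong k\db{C/H_j}.
\]
This module is indecomposable, being cyclic over a local algebra. It is therefore $\tH^1(Z,M)$ for some indecomposable summand $M$ of $X_j$. For $i<j$ the modules $k\db{C/H_i}$ and $k\db{C/H_j}$ are not isomorphic: as $H_j<H_i$, their coinvariants under a small open normal subgroup have different dimensions. This gives infinitely many indecomposable torsionless modules, a contradiction.

So $D$ is a finitely generated virtually free pro-$p$ group in which non-trivial torsion elements have finite centralizers. Herfort and Zalesskii \cite{HZ} prove that any such group is a free pro-$p$ product of finite $p$-groups and a free pro-$p$ group. Let $F$ be a finite factor and $K$ the kernel of a retraction $D\to F$. If $X$ is a finite dimensional indecomposable $kF$-module, then $X{\uparrow^D}$ is torsionless and $(X{\uparrow^D})_K\cong X$. So $X{\uparrow^D}$ determines $X$, and it is indecomposable by Nakayama's Lemma. Hence $kF$ has finite representation type, and $F$ is cyclic \cite{Hig}.
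\end{proof}

\subsection{The local blocks}\label{sec:local}

Suppose now that $D$ is a free product of cyclic groups. If $Z\leq D$ has order $p$, then $N_G(Z)$ is finite, because $N_D(Z)$ is finite and $D$ is open. Let $\Br_Z(b)$ be the part of the finite sum $b$ that is supported on $C_G(Z)$. As for finite groups, it is a central idempotent of $kN_G(Z)$ and $b-\Br_Z(b)\in\Tr_1^Z(kG)$. It is non-zero by Lemma \ref{lem:support}. Traces act as zero on Tate cohomology, so for every $k\db{G}$-module $M$,
\begin{equation}\label{eq:brauer}
b\text{ and }\Br_Z(b)\text{ act in the same way on }\tH^*(Z,M).
\end{equation}

The subgroups of order $p$ in $D$ fall into finitely many $G$-conjugacy classes, and we fix a representative of each. Let $(Z_1,c_1),\dots,(Z_m,c_m)$ be the pairs in which $Z_i$ is one of these representatives and $c_i$ is a block idempotent of $L_i=N_G(Z_i)$ with $c_i\Br_{Z_i}(b)=c_i$. We call the algebras $A_i=kL_ic_i$ the \emph{local blocks} of $B$.

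A defect group of $A_i$ centralizes an element of the support of $\Br_{Z_i}(b)$. By Lemma \ref{lem:support} it is conjugate to a finite subgroup of $D$, and so is cyclic. Thus \S\ref{sec:stars} applies, and $A_i$ is Morita equivalent to some $A(e_i,n_i)$.

For an $A_i$-module $Y$, put $\Phi_iY=B\otimes_{kL_i}Y$. The functor $\Phi_i$ is left adjoint to $V\mapsto c_iV$. Both functors are exact and preserve projective modules. If $Y$ has finite dimension, then $\Phi_iY$ is torsionless.

\begin{lem}\label{lem:tate}
Let $Y$ be a finite dimensional $A_i$-module and let $Z\leq D$ have order $p$. If $Z$ is not conjugate to $Z_i$, then $\Phi_iY$ is projective over $Z$. If $Z=Z_i$, then the map $Y\to\Phi_iY$, $y\mapsto b\otimes y$, induces an isomorphism on $\tH^*(Z,-)$.
\end{lem}

\begin{proof}
The group $Z\times L_i$ acts on $G$ by left and right multiplication, freely outside the finite set $G_0=\{g:g^{-1}Zg\leq L_i\}$. By Lemma \ref{lem:free}, the restriction of $Y{\uparrow^G}$ to $Z$ is the direct sum of a projective module and the modules $g\otimes Y$ with $gL_i\subseteq G_0$. Now $Y$ is projective relative to a cyclic $p$-group containing the normal subgroup $Z_i$, so by the Mackey formula it is projective over every other subgroup of order $p$ in $L_i$. Thus $g\otimes Y$ is projective over $Z$ unless $g^{-1}Zg=Z_i$.

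As $\Phi_iY=b(Y{\uparrow^G})$, this proves the first claim. For $Z=Z_i$ it shows that $Y\to Y{\uparrow^G}$ induces an isomorphism on Tate cohomology. By \eqref{eq:brauer}, $b$ acts on this cohomology as the identity, and the second claim follows.
\end{proof}

\begin{prop}\label{prop:sequence}
Let $V$ be a $B$-module that is finite dimensional or torsionless. Then each $c_iV$ is the direct sum of a finite dimensional module $V_i$ and a projective module, and there is an exact sequence
\[
0\to P_1\to P_0\oplus\bigoplus_{i=1}^m\Phi_iV_i\to V\to0
\]
in which $P_0,P_1$ are finitely generated projective and $\Phi_iV_i\to V$ is adjoint to the inclusion $V_i\to c_iV$.
\end{prop}

\begin{proof}
Fix an open normal free pro-$p$ subgroup $N$ of $G$. Restricting to $N$, we see that all syzygies of $V$ are finitely generated. By \eqref{eq:MV}, the restriction of $V$ to a finite factor $C_j$ has only finitely many non-projective indecomposable factors. So $\tH^0(Z_i,V)$ has finite dimension. Each non-projective indecomposable factor of $c_iV$ contributes to this space, so there are finitely many of them. This gives $V_i$.

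Let $P_0\to V$ be a projective cover and let $P_1$ be the kernel in the displayed sequence. Over $N$ the middle term is finitely generated projective and $V$ is finitely presented, so $P_1$ is finitely generated projective over $N$. Let $Z$ be one of our representatives. By \eqref{eq:brauer},
\[
\tH^*(Z,V)=\Br_Z(b)\tH^*(Z,V)=\bigoplus_{i\,:\,Z_i=Z}\tH^*(Z,V_i).
\]
By Lemma \ref{lem:tate}, the map from the middle term to $V$ therefore induces an isomorphism on $\tH^*(Z,-)$. Hence $P_1$ is projective over every subgroup of order $p$ in $D$. It is projective over $D$ by Lemma \ref{lem:detect}, and so it is a projective $B$-module.
\end{proof}

\begin{cor}\label{cor:ext}
For finite dimensional $B$-modules $V,W$, the natural map
\[
\Ext^j_B(V,W)\to\bigoplus_{i=1}^m\Ext^j_{A_i}(c_iV,c_iW)
\]
is surjective for $j=1$ and bijective for $j\geq2$.
\end{cor}

\begin{proof}
Apply $\Hom_B(-,W)$ to the sequence of Proposition \ref{prop:sequence}. For $j\geq1$, adjunction identifies $\Ext^j_B(\Phi_iV_i,W)$ with $\Ext^j_{A_i}(V_i,c_iW)=\Ext^j_{A_i}(c_iV,c_iW)$.
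\end{proof}

\begin{prop}\label{prop:stable}
The functors $\Phi_i$ induce an equivalence
\[
\prod_{i=1}^m\stmod A_i\longrightarrow\underline{\mathcal T}(B)
\]
that commutes with $\Omega$. For $S\in\cS$, it sends $(\Omega(c_iS))_i$ to $\Omega S$.
\end{prop}

\begin{proof}
The $\Phi_i$ commute with $\Omega$ on stable categories because they are exact and preserve projectives. The last claim follows by taking syzygies in Proposition \ref{prop:sequence} with $V=S$. If $V$ is torsionless, then it is projective over an open free subgroup, so the sequence of that proposition splits by Lemma \ref{lem:split}. The functor is thus essentially surjective.

By adjunction, $\sHom_B(\Phi_iY,\Phi_jY')\cong\sHom_{A_i}(Y,c_i\Phi_jY')$. If $i\neq j$, then $\tH^*(Z_i,c_i\Phi_jY')=0$ by Lemma \ref{lem:tate}, so $c_i\Phi_jY'$ is projective. If $i=j$, then the unit $Y'\to c_i\Phi_iY'$ induces an isomorphism on $\tH^*(Z_i,-)$. Make it surjective by adding a projective module to $Y'$. The kernel is projective over $Z_i$, hence is a projective and injective $A_i$-module. So the unit is a stable isomorphism, and the functor is fully faithful.
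\end{proof}

Combining Propositions \ref{prop:necessary} and \ref{prop:stable}, we obtain the profinite version of Higman's theorem.

\begin{teo}\label{teo:higman}
Let $B$ be a block of a profinite group with finitely generated defect group $D$. Then $B$ is torsionless-finite if, and only if, $D$ is a free product of cyclic groups. In this case the number of indecomposable torsionless $B$-modules is $|\cS|+\sum_{i=1}^me_i(n_i-1)$.
\end{teo}

\section{Brauer quivers and Brauer quiver algebras}

\begin{defi}
Let $\cS$ be a finite set. A \emph{labeling} of $\cS$ of type $(e,n)$ is a family $M=(M_S)_{S\in\cS}$ of finite dimensional $A(e,n)$-modules, possibly zero, that have no non-zero projective summands. A \emph{Brauer quiver} $\Gamma=(Q;M_1,\dots,M_m)$ is a finite quiver $Q$ together with finitely many labelings of its vertex set, possibly of different types.

Two Brauer quivers are \emph{equivalent} if one is obtained from the other by an isomorphism of quivers, a reordering of the labelings, and the replacement of each $M_i$ by $\Omega^{r_i}M_i=(\Omega^{r_i}M_{i,S})_S$ for some $r_i\geq0$.
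\end{defi}

Labels are taken up to isomorphism. A labeling is thus a finite list of pairs $(i,\ell)$ at each vertex, with $i\in\ZZ/e$ and $0<\ell<n$, and $\Omega$ acts by $(i,\ell)\mapsto(i+\ell,n-\ell)$.

We attach an algebra to a labeling $M$ of type $(e,n)$. Index the indecomposable summands of all the $M_S$ by letters $u$, so that the summand $u$ is a copy of $U(i_u,\ell_u)$ inside $M_{S(u)}$. It has a basis $m_{u,a}=t^am_{u,0}$ ($0\leq a<\ell_u$), where $m_{u,a}$ has degree $i_u+a$. Let $Q_M$ be the quiver on $\cS$ with an arrow
\[
x_{v,a,u}:S(u)\to S(v)\qquad\text{whenever}\quad0\leq a<\min(\ell_u,\ell_v)\quad\text{and}\quad i_v+a\equiv i_u+\ell_u\pmod e.
\]
Define an endomorphism $\theta$ of the right $k\db{Q_M}$-module $\bigoplus_SM_S\otimes_k\varepsilon_Sk\db{Q_M}$ by
\begin{equation}\label{eq:theta}
\theta(m_{u,a})=m_{u,a+1}\quad(a<\ell_u-1),\qquad\theta(m_{u,\ell_u-1})=\sum_{v,a}m_{v,a}\,x_{v,a,u}.
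\end{equation}

\begin{defi}
The algebra $\Lambda(M)$ is the quotient of $k\db{Q_M}$ by the ideal generated by the entries of the matrix $\theta^n$. The \emph{Brauer quiver algebra} of $\Gamma=(Q;M_1,\dots,M_m)$ is the free product
\[
\Lambda(\Gamma)=k\db{Q}\ast\Lambda(M_1)\ast\dots\ast\Lambda(M_m).
\]
\end{defi}

The entries of $\theta^n$ have no constant terms, so these algebras are pointed. Letting $t$ act as $\theta$ makes
\[
X(M)=\bigoplus_SM_S\otimes_k\varepsilon_S\Lambda(M)
\]
into an $A(e,n)$-$\Lambda(M)$-bimodule with $X(M)\otimes_{\Lambda(M)}k_S=M_S$.

\begin{lem}\label{lem:versal}
Let $M$ be a labeling of type $(e,n)$ and write $A=A(e,n)$.
\begin{enumerate}
\item The map $\Ext^1_{\Lambda(M)}(k_S,k_T)\to\Ext^1_A(M_S,M_T)$ induced by $X(M)\otimes_{\Lambda(M)}-$ is injective.
\item Let $R$ be pointed over $\cS$. Let $X$ be an $A$-$R$-bimodule, finitely generated projective over $R$, with $X\otimes_Rk_S\cong M_S$ for all $S$. Then there is a homomorphism $\Lambda(M)\to R$ such that $X\cong X(M)\otimes_{\Lambda(M)}R$.
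\end{enumerate}
\end{lem}

\begin{proof}
Write $\theta_0$ for the action of $t$ on $\bigoplus_SM_S$ and $E_d(S,T)$ for the space of linear maps $M_S\to M_T$ of degree $d$. Let $\Sigma(S,T)\subseteq E_1(S,T)$ be spanned by the matrix units $m_{u,\ell_u-1}\mapsto m_{v,a}$ corresponding to the arrows $x_{v,a,u}:S\to T$. We claim that
\begin{equation}\label{eq:slice}
E_1(S,T)=\Sigma(S,T)\oplus[\theta_0,E_0(S,T)].
\end{equation}
It is enough to consider a map $\xi$ of degree $1$ from a summand $u$ to a summand $v$. For $f$ of degree $0$, the map $\xi+[\theta_0,f]$ vanishes on $m_{u,0},\dots,m_{u,\ell_u-2}$ if, and only if,
\[
f(m_{u,a+1})=\theta_0f(m_{u,a})+\xi(m_{u,a})\qquad(a<\ell_u-1).
\]
There is exactly one such $f$ for each value $w=f(m_{u,0})$ of degree $i_u$. For this $f$,
\[
(\xi+[\theta_0,f])(m_{u,\ell_u-1})=\theta_0^{\ell_u}w+\sum_{a=0}^{\ell_u-1}\theta_0^{\ell_u-1-a}\xi(m_{u,a}).
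\]
The $m_{v,a}$ with $a<\ell_u$ span a graded complement to the image of $\theta_0^{\ell_u}$ in the summand $v$. So exactly one of the maps $\xi+[\theta_0,f]$ lies in $\Sigma(S,T)$, which proves \eqref{eq:slice}.

An element of $\Ext^1_{\Lambda(M)}(k_S,k_T)$ is determined by the scalars through which the arrows $S\to T$ act, that is, by an element $\xi\in\Sigma(S,T)$. Its image is the extension $M_T\oplus M_S$ on which $t$ acts as $\theta_0+\xi$. This splits only if $\xi\in[\theta_0,E_0(S,T)]$, and then $\xi=0$. This proves Part 1.

For Part 2, let $J$ be the radical of $R$. Abbreviate $\bigoplus_{S,T}E_d(S,T)\otimes\varepsilon_TJ^h\varepsilon_S$ to $E_d\otimes J^h$, and similarly for $\Sigma$. Each $\eta_iX$ is projective over $R$, so by lifting bases we can identify $X$ with $\bigoplus_SM_S\otimes\varepsilon_SR$ as a graded right module. Then $t$ acts as $\theta_0+\xi$ with $\xi\in E_1\otimes J$. Suppose that $\xi\in\Sigma\otimes J+E_1\otimes J^h$ for some $h\geq1$. Conjugation by $1+f$, where $f\in E_0\otimes J^h$, changes $\xi$ by $[f,\theta_0]$ modulo $E_1\otimes J^{h+1}$. By \eqref{eq:slice} we can choose $f$ so that the new $\xi$ lies in $\Sigma\otimes J+E_1\otimes J^{h+1}$.

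The product of these automorphisms converges, so we may suppose that $\xi\in\Sigma\otimes J$. Now $t$ acts by the formula \eqref{eq:theta}, with elements of $J$ in place of the arrows. This defines a homomorphism $k\db{Q_M}\to R$, which factors through $\Lambda(M)$ because $t^n=0$.
\end{proof}

\begin{prop}\label{prop:recognition}
Let $R$ be pointed over $\cS$. For $1\leq i\leq m$, let $X_i$ be an $A(e_i,n_i)$-$R$-bimodule that is finitely generated projective over $R$. Suppose that for all $S,T\in\cS$ the map
\[
\rho^j_{S,T}:\Ext^j_R(k_S,k_T)\to\bigoplus_{i=1}^m\Ext^j_{A(e_i,n_i)}(X_i\otimes_Rk_S,X_i\otimes_Rk_T)
\]
is surjective for $j=1$ and injective for $j=2$. Let $M_{i,S}$ be the non-projective part of $X_i\otimes_Rk_S$, and let $Q$ have $\dim\ker\rho^1_{S,T}$ arrows from $S$ to $T$. Then $R\cong\Lambda(Q;M_1,\dots,M_m)$.
\end{prop}

\begin{proof}
We begin by removing the projective summands. Write $X_i\otimes_Rk_S=M_{i,S}\oplus P_{i,S}$ and lift the inclusion of $P_{i,S}$ to a map $P_{i,S}\to X_i\varepsilon_S$. We obtain a bimodule map $\bigoplus_SP_{i,S}\otimes_k\varepsilon_SR\to X_i$. It is injective modulo the radical $J$ of $R$, so it is split injective as a map of right modules. Its cokernel $X_i'$ is therefore projective over $R$, and $X_i'\otimes_Rk_S\cong M_{i,S}$. The modules $P_{i,S}$ are projective and injective, so the natural transformation $X_i\otimes_R-\to X_i'\otimes_R-$ identifies the maps $\rho^j$ for the two families of bimodules when $j\geq1$.

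By Lemma \ref{lem:versal} there are homomorphisms $\varphi_i:\Lambda(M_i)\to R$ with $X_i'\cong X(M_i)\otimes_{\Lambda(M_i)}R$. Hence $\rho^j_{S,T}$ factors as
\[
\Ext^j_R(k_S,k_T)\xrightarrow{\ \alpha^j\ }\bigoplus_i\Ext^j_{\Lambda(M_i)}(k_S,k_T)\xrightarrow{\ \beta^j\ }\bigoplus_i\Ext^j_{A(e_i,n_i)}(M_{i,S},M_{i,T}),
\]
where $\alpha^j$ is restriction along the $\varphi_i$. The map $\beta^1$ is injective by the same lemma and $\beta^1\alpha^1$ is surjective. So $\alpha^1$ is surjective, with kernel $\ker\rho^1_{S,T}$.

Dually, writing $J_i$ for the radical of $\Lambda(M_i)$, the map $\bigoplus_iJ_i/J_i^2\to J/J^2$ is injective, and its cokernel has a basis indexed by the arrows of $Q$. Send each arrow $S\to T$ to a lift in $\varepsilon_TJ\varepsilon_S$ of its basis element. Together with the $\varphi_i$, this defines a homomorphism
\[
\varphi:k\db{Q}\ast\Lambda(M_1)\ast\dots\ast\Lambda(M_m)\to R
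\]
that is bijective modulo the squares of the radicals. So $\varphi$ induces bijections on $\Ext^1$ between simple modules. The map $\alpha^2$ is injective because $\rho^2_{S,T}$ is, and it factors through restriction along $\varphi$. So $\varphi$ induces injections on $\Ext^2$, and it is an isomorphism by Lemma \ref{lem:stallings}.
\end{proof}

We return to a block $B$ whose defect group is a free product of cyclic groups, with the notation of \S\ref{sec:local}. Fix a Morita equivalence between each $A_i$ and $A(e_i,n_i)$.

\begin{defi}
The \emph{Brauer quiver of $B$} is $\Gamma(B)=(Q;M_1,\dots,M_m)$, defined as follows. Its vertex set is $\cS$. The label $M_{i,S}$ is the $A(e_i,n_i)$-module corresponding to the non-projective part of $c_iS$. The number of arrows from $S$ to $T$ is
\[
\dim\Ext^1_B(S,T)-\sum_{i=1}^m\dim\Ext^1_{A(e_i,n_i)}(M_{i,S},M_{i,T}).
\]
\end{defi}

This number is non-negative by Corollary \ref{cor:ext}.

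\begin{teo}\label{teo:structure}
Let $B$ be a block of a profinite group whose defect group is a free product of cyclic groups. Then the basic algebra of $B$ is isomorphic to $\Lambda(\Gamma(B))$. More generally, it is isomorphic to $\Lambda(\Gamma)$ for every Brauer quiver $\Gamma$ equivalent to $\Gamma(B)$.
\end{teo}

\begin{proof}
Write the basic algebra as $R=\varepsilon B\varepsilon$. The bimodule $B\varepsilon$ is finitely generated projective over $R$, and it induces an equivalence sending $k_S$ to $S$. Let $X_i$ be the $A(e_i,n_i)$-$R$-bimodule corresponding to $c_iB\varepsilon$. Corollary \ref{cor:ext} says that the $X_i$ satisfy the hypotheses of Proposition \ref{prop:recognition}, and the first claim follows.

For $A=A(e_i,n_i)$, let $W$ be the kernel of the multiplication map $A\otimes_kA\to A$. It is projective on each side. The exact functor $W\otimes_A-$ agrees with $\Omega$ on the stable category, so it induces bijections on $\Ext^j$ for $j\geq1$. We may therefore replace $X_i$ by $W\otimes_AX_i$. This leaves $Q$ unchanged and replaces $M_i$ by $\Omega M_i$. Repeating this step proves the second claim.
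\end{proof}

\begin{lem}\label{lem:auto}
Let $F:\stmod A(e,n)\to\stmod A(e',n')$ be a $k$-linear equivalence commuting with $\Omega$. Then $(e,n)=(e',n')$, and $F$ agrees with a power of $\Omega$ on isomorphism classes of objects.
\end{lem}

\begin{proof}
We have $\Omega^2U(i,\ell)=U(i+1,\ell)$, so the indecomposable objects form $n-1$ orbits of size $e$ under $\Omega^2$. This gives the first claim.

The irreducible maps from $U(i,\ell)$ in the stable category go to $U(i,\ell-1)$ if $\ell>1$, and to $U(i-1,\ell+1)$ if $\ell<n-1$ \cite[Chapters VI and X]{ARS}. So $F$ preserves the set of objects with $\ell\in\{1,n-1\}$, which is a single $\Omega$-orbit. After composing with a power of $\Omega$, we may suppose that $F$ fixes every $U(i,1)$. The description of the irreducible maps now shows, by induction on $\ell$, that $F$ fixes every $U(i,\ell)$.
\end{proof}

\begin{teo}\label{teo:morita}
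Let $B$ and $B'$ be blocks of profinite groups whose defect groups are free products of cyclic groups. Then $B$ and $B'$ are Morita equivalent if, and only if, $\Gamma(B)$ and $\Gamma(B')$ are equivalent.
\end{teo}

\begin{proof}
If the Brauer quivers are equivalent, then the basic algebras are isomorphic by Theorem \ref{teo:structure}.

Conversely, a Morita equivalence gives a bijection $S\mapsto S'$ of simple modules that preserves the dimensions of $\Ext^1$. It also gives an equivalence $\underline{\mathcal T}(B)\to\underline{\mathcal T}(B')$ that commutes with $\Omega$ and sends $\Omega S$ to $\Omega S'$. The indecomposable objects of $\stmod A(e,n)$ are connected by non-zero maps, so this equivalence matches up the factors in Proposition \ref{prop:stable}. After reordering, we have equivalences $\stmod A(e_i,n_i)\to\stmod A(e_i',n_i')$ that commute with $\Omega$ and send $M_{i,S}$ to $M'_{i,S'}$ for every $S$. By Lemma \ref{lem:auto} the types agree and $M_i'\cong\Omega^{r_i}M_i$ for some $r_i$. Since $\Omega$ preserves $\Ext^1$, the numbers of arrows agree as well.
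\end{proof}

In particular, the equivalence class of $\Gamma(B)$ does not depend on the choices made in defining it.

\section{Blocks over the Witt vectors, and examples}

Let $\cO$ be the ring of Witt vectors of $k$. Every block $B$ of $k\db{G}$ lifts to a unique block $\widetilde B$ of $\cO\db{G}$, and the reduction to virtually pro-$p$ groups holds over $\cO$ \cite[\S\S2--3]{EM}.

Let $P$ be cyclic of order $n$ and let $E$ be its group of automorphisms of order $e$. Choose an $E$-eigenvector $t$ in the augmentation ideal of $\cO P$ whose image generates the radical of $kP$. Then $\cO P=\cO[t]/(g_{e,n}(t))$, where $g_{e,n}$ is monic of degree $n$, is congruent to $t^n$ modulo $p$, and involves only exponents congruent to $n$ modulo $e$. We fix one such polynomial for each $(e,n)$. The algebra $\widetilde A(e,n)=\cO[P\rtimes E]$ has the same presentation as $A(e,n)$, with $g_{e,n}(t)$ in place of $t^n$. Define $\widetilde\Lambda(M)$ and $\widetilde\Lambda(\Gamma)$ as before, with coefficients in $\cO$ and with $g_{e,n}(\theta)$ in place of $\theta^n$.

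\begin{teo}\label{teo:witt}
Let $B$ be a block of a profinite group whose defect group is a free product of cyclic groups, and let $\Gamma$ be equivalent to $\Gamma(B)$. Then the basic algebra of $\widetilde B$ is isomorphic to $\widetilde\Lambda(\Gamma)$. In particular, two such blocks are Morita equivalent over $\cO$ if, and only if, they are Morita equivalent over $k$.
\end{teo}

\begin{proof}
Let $\widetilde R$ be the basic algebra of $\widetilde B$. It is $\cO$-torsion free and $\widetilde R/p\widetilde R=R$. The lift of the local block $A_i$ is Morita equivalent to $\widetilde A(e_i,n_i)$ \cite[\S11.2]{Lin}, and we may suppose that $\Gamma(B)$ was defined using the reductions of these equivalences. The bimodules $X_i$ in the proof of Theorem \ref{teo:structure}, including those twisted by $W$, are then reductions of $\widetilde A(e_i,n_i)$-$\widetilde R$-bimodules that are finitely generated projective over $\widetilde R$.

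Projective modules lift, so we can remove projective summands as in Proposition \ref{prop:recognition} and obtain lifts $\widetilde X_i'$ of the $X_i'$. The proof of \eqref{eq:slice} is valid over any coefficient ring. So the proof of Part 2 of Lemma \ref{lem:versal}, using powers of the radical of $\widetilde R$, shows that $\widetilde X_i'$ is induced by a homomorphism $\widetilde\Lambda(M_i)\to\widetilde R$. Use the reductions of these homomorphisms as the $\varphi_i$ in Proposition \ref{prop:recognition}, and lift the images of the arrows of $Q$.

We obtain a homomorphism $\widetilde\Lambda(\Gamma)\to\widetilde R$ that is an isomorphism modulo $p$. It is onto by Nakayama's Lemma. Since $\widetilde R$ is torsion free, its kernel $K$ satisfies $K=pK$, so $K=0$. The last claim now follows from Theorem \ref{teo:morita}.
\end{proof}

\begin{example}
Suppose that $D$ is finite, cyclic and non-trivial. Then $m=1$, the quiver $Q$ has no arrows, and $M_{1,S}$ is the Green correspondent of $S$. For the principal $5$-block of the alternating group of degree $5$, the type is $(2,5)$ and the two labels are $U(0,1)$ and $U(1,3)$. Write $a$ and $b_0,b_1,b_2$ for their bases. Then
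\[
\theta(a)=b_0x,\qquad\theta(b_0)=b_1,\qquad\theta(b_1)=b_2,\qquad\theta(b_2)=ay+b_1z,
\]
and the equation $\theta^5=0$ amounts to $xyx=zx=yz=xy+z^2=0$. This is the Brauer tree algebra of a line with two edges and an exceptional vertex of multiplicity $2$ at one end.
\end{example}

When $D$ is infinite, the labels are much less constrained.

\begin{example}
Let $H$ be any finite group and $C\leq H$ a cyclic $p$-subgroup of order $n>1$. Extend the inclusion of $C$ to a surjection $\Delta=C\ast F\to H$, where $F$ is an abstract free group of finite rank. Its kernel $K$ is free. Let $G$ be the completion of $\Delta$ with respect to its normal subgroups of $p$-power index in $K$. By the Kurosh Subgroup Theorem, a Sylow subgroup of $G$ is a free product of cyclic groups, and hence so is every defect group.

The simple $k\db{G}$-modules are the simple $kH$-modules. Since $K$ and its pro-$p$ completion have the same cohomology over $k$, the groups $G$ and $\Delta$ have the same cohomology with coefficients in $kH$-modules. Restriction to $C$ therefore satisfies the hypotheses of Proposition \ref{prop:recognition}. The basic algebra of $k\db{G}$ is $k\db{Q}\ast\Lambda(M)$, where $M_S$ is the non-projective part of $S{\downarrow_C}$. Taking $H=\mathrm{SL}_d(p)$ and its natural module, we see that the Jordan type of any non-trivial unipotent matrix, with the blocks of size $n$ removed, can occur among the $M_S$.
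\end{example}

We close with the homological consequences. For $D=\ZZ_p$, the properties in the second part were established in \cite{FM2}.

\begin{cor}
Let $B$ be a block of a profinite group whose defect group $D$ is a free product of cyclic groups.
\begin{enumerate}
\item For every finite dimensional $B$-module $V$, we have $\Omega^{2p}V\cong\Omega^2V$.
\item The global dimension of $B$ is finite if, and only if, $D$ is free. In this case $B$ has global dimension at most $1$ and is Morita equivalent to the completed path algebra of a finite quiver.
\end{enumerate}
\end{cor}

\begin{proof}
The module $\Omega V$ is torsionless. Each $e_i$ divides $p-1$, so $\Omega^{2p-1}V$ and $\Omega V$ are stably isomorphic by Proposition \ref{prop:stable}. Applying $\Omega$ gives Part 1.

If $D$ is not free, then it has a subgroup of order $p$ and so $m\geq1$. Proposition \ref{prop:stable} then provides a non-projective periodic module, and the global dimension is infinite. If $D$ is free, then $m=0$, and $B$ is Morita equivalent to $k\db{Q}$ by Theorem \ref{teo:structure}.
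\end{proof}

\end{document}
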